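\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathbf W}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\keywords{Whitehead group, singular compactness, ladder system,
uniformization, trivial dual, iterated forcing}
\title[Whitehead groups and singular compactness]
{Whitehead groups, uniformization and the failure of singular compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

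\begin{document}

\begin{abstract}
We show that singular compactness for Whitehead groups is not a theorem of
ZFC. For every singular cardinal $\lambda$ there is a c.c.c.\ generic
extension containing an abelian group $G$ of cardinality $\lambda$ such that
\begin{itemize}
\item every subgroup of $G$ of cardinality less than $\lambda$ is a
Whitehead group,
\end{itemize}
but
\begin{itemize}
\item $G$ is not a Whitehead group, and even $\Hom(G,\ZZ)=0$.
\end{itemize}
No such group exists in $L$, so the compactness statement is independent of
ZFC, already at $\aleph_\omega$.

The proof rests on a preservation theorem for iterations that uniformize
colorings of a ladder system up to a generic linear error term.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are abelian. A group $G$ is a
{\em Whitehead group} iff $\Ext(G,\ZZ)=0$. Subgroups and direct sums of
Whitehead groups are Whitehead groups. For the history of the subject we refer
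to the monograph of Eklof and Mekler \cite{EM}.

Shelah \cite{Sh1,Sh2} established the following three theorems:
\begin{enumerate}[(A)]
\item if $V=L$, then every Whitehead group is free;
\item if Martin's Axiom holds and $2^{\aleph_0}>\aleph_1$, then there is a
non-free Whitehead group of cardinality $\aleph_1$;
\item a group of singular cardinality is free provided that all its subgroups
of smaller cardinality are free.
\end{enumerate}

For a singular cardinal $\lambda$ let $\WW(\lambda)$ be the analogue of (C)
for Whitehead groups:
\begin{quote}
a group of cardinality $\lambda$ is a Whitehead group provided that all its
subgroups of smaller cardinality are Whitehead groups.
\end{quote}
By (A) and (C), $\WW(\lambda)$ holds in $L$ for every singular $\lambda$. By
(B), this argument is not available in ZFC. Singular compactness theorems for
the vanishing of $\Ext$ are known when the second argument ranges over a class
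with strong closure properties, see \v Saroch and
\v S\v tov\'\i\v cek \cite{SS}, but they do not cover the single group $\ZZ$.
To our knowledge it has been open whether $\WW(\lambda)$ is provable in ZFC.
We show that it is not.

\begin{theorem}\label{tm:main}
For every singular cardinal $\lambda$ there is a c.c.c.\ poset which forces
that some group $G$ of cardinality $\lambda$ has the following properties:
\begin{enumerate}[\rm(a)]
\item every subgroup of $G$ of cardinality $<\lambda$ is a Whitehead group;
\item $G$ is not a Whitehead group, and $\Hom(G,\ZZ)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If ZFC is consistent, then $\WW(\aleph_\omega)$ is independent of ZFC, and so
is the statement that $\WW(\lambda)$ holds for every singular $\lambda$.
\end{corollary}

Nothing is assumed about the ground model or about the cofinality of $\lambda$.
In our extension $2^{\aleph_0}>\lambda$; we do not decide whether
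$\WW(\lambda)$ can fail at a strong limit cardinal.

The main building block of $G$ is a ladder system group whose relations contain
additional terms from one countable free group $H$. We make the small
subgroups Whitehead by forcing, but each splitting that we add is generic on
$H$. We then show that a non-zero homomorphism $h:H\to\ZZ$ never extends to the
whole group. At the stage of the iteration where $h$ appears it acquires an
obstruction on a sufficiently large part of the ladder system, and no later
stage removes that obstruction.

Forcing splittings by finite approximations goes back to \cite{Sh1}, and ladder
system uniformization to Devlin and Shelah \cite{DS}; see \cite{EM} for groups
built from ladder systems. The idea of solving some uniformization problems
while protecting others is also not new. It was used by Shelah \cite{Sh3}, by
Eklof, Mekler and Shelah \cite{EMS}, and by Eklof and Shelah \cite{ES}. The last
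paper, where a group is forced to be Whitehead while its dual is kept under
control, is the closest to ours.

Section \ref{sc:groups} reduces Theorem \ref{tm:main} to two combinatorial
properties of a ladder system. Section \ref{sc:fans} describes the
obstructions, Section \ref{sc:forcing} shows that they are preserved, and
Section \ref{sc:model} completes the proof.

For forcing we follow \cite{Ku}; in particular, $q\le p$ means that $q$ is
stronger. The length of a finite sequence $g$ is $|g|$, and
$\pi_0<\pi_1<\dots$ are the prime numbers.

\section{From uniformization to groups}\label{sc:groups}

Fix a singular cardinal $\lambda$, and put
$S=\{\delta<\lambda:\cf(\delta)=\omega\}$. For each $\delta\in S$ fix a strictly
increasing cofinal sequence $\eta_\delta:\omega\to\delta$. If
$\gamma\ne\delta$, then $\eta_\gamma(n)=\eta_\delta(n)$ for only finitely many
$n$.

Let $H$ be the free group with basis $\{e_k:k<\omega\}$, and identify
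$\Hom(H,\ZZ)$ with $\ZZ^\omega$. Put
\[
H_n=\Big\{\sum_{k<n}c_ke_k: 0\le c_k<\pi_n\Big\}.
\]
We also regard $H_n$ as the vector space $\FF_{\pi_n}^n$. If $w\in H_n$, then
$g(w)$ makes sense for each $g\in\ZZ^{<\omega}$ with $|g|\ge n$.

\begin{definition}
A {\em system} assigns to each $\delta\in S$ and $n<\omega$ a number
$j_\delta(n)<\omega$ and an element $w_\delta(n)\in H_n$. We write
\[
s_\delta(n)=\langle n,\eta_\delta(n),j_\delta(n)\rangle,
\]
and we say that $\gamma$ and $\delta$ {\em meet at $n$} iff $\gamma\ne\delta$
and $s_\gamma(n)=s_\delta(n)$.
\end{definition}

\begin{theorem}\label{tm:group}
Suppose that some system satisfies {\rm(U)} and {\rm(K)} below.
\begin{itemize}
\item[\rm(U)] For all $T\in[S]^{<\lambda}$ and $t:T\times\omega\to\ZZ$ there are
$h\in\ZZ^\omega$ and $a:T\to\ZZ$ such that
\[
a(\gamma)+t(\gamma,n)+h(w_\gamma(n))\equiv
a(\delta)+t(\delta,n)+h(w_\delta(n))\pmod{\pi_n}
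\]
whenever $\gamma,\delta\in T$ meet at $n$.
\item[\rm(K)] For every non-zero $h\in\ZZ^\omega$ and every $a:S\to\ZZ$ there
are $\gamma,\delta\in S$, meeting at some $n$, such that $a(\gamma)=a(\delta)$
and $h(w_\gamma(n))\not\equiv h(w_\delta(n))\pmod{\pi_n}$.
\end{itemize}
Then there is a group $G$ of cardinality $\lambda$ satisfying {\rm(a)} and
{\rm(b)} of Theorem \ref{tm:main}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:group}]
For $T\subseteq S$ let $F_T$ be the free group on the generators
\[
e_k\ (k<\omega),\qquad x_s\ (s\in\omega\times\lambda\times\omega),\qquad
z_\delta,\ z_{\delta,n}\ (\delta\in T,\ n<\omega),
\]
and let $R_T$ be the subgroup generated by the elements
\[
r_{\delta,n}=\pi_nz_{\delta,n}-z_\delta-x_{s_\delta(n)}-w_\delta(n)
\qquad(\delta\in T,\ n<\omega).
\]
The generator $z_{\delta,n}$ occurs only in $r_{\delta,n}$. Hence the
$r_{\delta,n}$ form a basis of $R_T$, and $R_S\cap F_T=R_T$. So $A_T=F_T/R_T$ is
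a subgroup of $A=A_S$. Taking $T=\emptyset$ we see that $|A|=\lambda$ and that
$H$ is a subgroup of $A$.

\begin{lemma}\label{lm:A}
Every homomorphism $A\to\ZZ$ vanishes on $H$, and $A$ is not a Whitehead group.
If $|T|<\lambda$, then $A_T$ is a Whitehead group, and $A_T=\ZZ e_0\oplus C_T$
for some $C_T$.
\end{lemma}

\begin{proof}
Let $f:A\to\ZZ$ be a homomorphism. If $\gamma$ and $\delta$ meet at $n$ and
$f(z_\gamma)=f(z_\delta)$, then the relations $r_{\gamma,n}$ and $r_{\delta,n}$
give $f(w_\gamma(n))\equiv f(w_\delta(n))\pmod{\pi_n}$. So $f\restriction H=0$
by (K).

Let $|T|<\lambda$. To see that $\Ext(A_T,\ZZ)=0$ we have to extend a given
homomorphism $R_T\to\ZZ$, say $r_{\delta,n}\mapsto t(\delta,n)$, to $F_T$. Take
$h$ and $a$ from (U). Put $f\restriction H=h$ and $f(z_\delta)=a(\delta)$. By
(U) we can choose the integers $f(x_s)$ so that
\[
t(\delta,n)+f(z_\delta)+f(x_{s_\delta(n)})+f(w_\delta(n))
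\]
is divisible by $\pi_n$ for all $\delta\in T$ and $n<\omega$. Let
$f(z_{\delta,n})$ be the quotient. Then $f(r_{\delta,n})=t(\delta,n)$.

For each $m$ there is a homomorphism $\varphi:A\to\ZZ/\pi_m\ZZ$ with
$\varphi(e_0)=1$. Indeed, send the other $e_k$, the $x_s$ and the
$z_{\delta,m}$ to $0$, put $\varphi(z_\delta)=-\varphi(w_\delta(m))$, and solve
the remaining relations for $\varphi(z_{\delta,n})$, $n\ne m$. If $A_T$ is a
Whitehead group, then $\varphi\restriction A_T$ lifts to a homomorphism into
$\ZZ$. So the ideal $\{f(e_0):f\in\Hom(A_T,\ZZ)\}$ is contained in no
$\pi_m\ZZ$, and therefore it contains $1$. For $|T|<\lambda$ this yields $C_T$.
For $T=S$ it would contradict the first paragraph, so $A$ is not a Whitehead
group.
\end{proof}

To obtain a trivial dual we amalgamate copies of $A$ along a tree. Write
$A=\{y_\alpha:\alpha<\lambda\}$. For $\sigma\in\lambda^{<\omega}$ let $A^\sigma$
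be a copy of $A$, and denote copies of elements and subgroups by the same
superscript. Let $D=\bigoplus_\sigma A^\sigma$, and let $N$ be generated by the
elements
\[
u_\tau=e_0^\tau-y_\alpha^\sigma\qquad(\tau=\sigma^\frown\alpha).
\]
Put $G=D/N$. By Lemma \ref{lm:A} a homomorphism $G\to\ZZ$ vanishes on each
$e_0^\tau$, and hence on each $y_\alpha^\sigma$. Thus $\Hom(G,\ZZ)=0$.

Suppose that $\Sigma\subseteq\lambda^{<\omega}$ is non-empty and closed under
initial segments, that $T\subseteq S$, and that $y_\alpha\in A_T$ whenever
$\sigma^\frown\alpha\in\Sigma$. Let $D'=\bigoplus_{\sigma\in\Sigma}A_T^\sigma$,
and let $N'$ be generated by the $u_\tau$ with $\emptyset\ne\tau\in\Sigma$. Then
\begin{equation}\label{eq:embed}
N\cap D'=N'.
\end{equation}
Indeed, if $\tau\notin\Sigma$ is of maximal length with $n_\tau\ne0$ in a finite
sum $\sum n_\tau u_\tau$, then the $\tau$-component of the sum is
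$n_\tau e_0\ne0$, so the sum is not in $D'$. Applying \eqref{eq:embed} to
$\Sigma=\{\emptyset\}$ and $T=S$ we find that $A$ embeds into $G$. So
$|G|=\lambda$, and $G$ is not a Whitehead group.

By \eqref{eq:embed}, each subgroup of $G$ of size $<\lambda$ embeds into a group
$D'/N'$ as above with $|T|<\lambda$. In that case
\[
D'=N'\oplus A_T^\emptyset\oplus\bigoplus_{\emptyset\ne\tau\in\Sigma}C_T^\tau .
\]
The right-hand side contains $A_T^\tau$ by induction on the length of $\tau$.
The sum is direct because a non-zero element of $N'$ has a component
$n_\tau e_0\ne0$ at some $\tau\ne\emptyset$. Hence $D'/N'$ is a direct sum of
Whitehead groups, which proves (a).
\end{proof}

\section{Fans and new reals}\label{sc:fans}

From now on $\nu$ denotes a regular uncountable cardinal below $\lambda$.

\begin{definition}
A {\em family} on $\nu$ is a sequence
$\langle\bar\gamma^\delta:\delta\in E\rangle$, where $E\subseteq S\cap\nu$ and
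the $\bar\gamma^\delta=\langle\gamma^\delta_i:i<c\rangle$ are one-to-one finite
sequences from $S$, of a common length $c$, with pairwise disjoint ranges and
with $\gamma_0^\delta=\delta$. The family is {\em stationary} iff $E$ is
stationary in $\nu$. Subfamilies are obtained by shrinking $E$, and we denote
them by their index sets.
\end{definition}

The remaining notions refer to a fixed system.

\begin{definition}
A family $E$ is {\em $\ell$-uniform}, where $\ell<\omega$, iff $E$ is infinite
and for all $i<c$ and $n<\ell$
\begin{enumerate}[(i)]
\item the map $\delta\mapsto w_{\gamma_i^\delta}(n)$ is constant,
\item the map $\delta\mapsto s_{\gamma_i^\delta}(n)$ is either constant or
one-to-one.
\end{enumerate}
We call a pair $\langle i,n\rangle$ {\em fixed} iff $n<\ell$ and the map in (ii)
is constant.

Let $E$ be $\ell$-uniform, $m\ge\ell$ and $B\in[S]^{<\omega}$. A finite set
$I\subseteq E$ is an {\em $(m,B)$-fan} iff
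\begin{enumerate}[(F1)]
\item no entry of $\bar\gamma^\delta$ is in $B$, for $\delta\in I$;
\item $s_\delta(m)$ is the same for all $\delta\in I$;
\item whenever $\delta\in I$ and $\gamma_i^\delta$ meets at $n$ an ordinal
$\gamma$ which is in $B$ or is an entry of $\bar\gamma^{\delta'}$ for some
$\delta'\in I\setminus\{\delta\}$, then either $\langle i,n\rangle$ is fixed, or
else $n=m$, $i=0$ and $\gamma\in I$.
\end{enumerate}
\end{definition}

The number $\ell$ is regarded as a part of the data of a uniform family.
Infinite subfamilies inherit $\ell$, and they have the same fixed pairs. A fan
remains a fan if we shrink $I$, shrink $B$, or truncate all the tuples to a
common positive length.

\begin{definition}
Let $E$ be a uniform family.
\begin{enumerate}[(1)]
\item $E$ is {\em $r$-dense}, where $r<\omega$, iff for each
$B\in[S]^{<\omega}$ there are infinitely many $m$ admitting an $(m,B)$-fan $I$
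such that $|I|\ge\pi_m^{m-r}$ and the vectors $w_\delta(m)$, $\delta\in I$, are
distinct. It is {\em dense} iff it is $r$-dense for some $r$.
\item Let $h\in\ZZ^\omega$ and $1\le k<\omega$. An $(m,B)$-fan $I$ is an
{\em $(h,k)$-witness} iff $|I|=k$, the integers $h(w_\delta(m))$, $\delta\in I$,
are distinct modulo $\pi_m$, and the vectors $w_\delta(m)$, $\delta\in I$,
remain linearly independent over $\FF_{\pi_m}$ after their first $k$ coordinates
are deleted.
\item $E$ is {\em $h$-separated} iff for all $B\in[S]^{<\omega}$ and $k\ge1$
there is an $m$ such that some $(m,B)$-fan is an $(h,k)$-witness.
\end{enumerate}
\end{definition}

These properties involve only quantifiers over finite objects, so they are
absolute between transitive models of ZFC containing the parameters. Note that
if $k\le k'$, then every $k$-element subset of an $(h,k')$-witness is an
$(h,k)$-witness.

\begin{lemma}\label{lm:partition}
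If a dense family is partitioned into finitely many pieces, then one of the
pieces is dense. The same holds for $h$-separated families.
\end{lemma}

\begin{proof}
Let there be $C$ pieces, and define fans in each piece by using the fixed pairs
of the whole family. A piece containing arbitrarily large fans is infinite,
hence uniform.

Suppose that the family is $r$-dense but no piece is $(r+1)$-dense. Let $B$ be
the union of finite sets at which the pieces fail. For arbitrarily large $m$
with $\pi_m\ge C$ there is an $(m,B)$-fan of size at least $\pi_m^{m-r}$ with
distinct vectors. At least $\pi_m^{m-r-1}$ of its elements lie in one piece,
which is a contradiction.

Suppose that the family is $h$-separated but no piece is. Then there is a single
pair $B,k$ at which all the pieces fail. But an $(m,B)$-fan which is an
$(h,Ck)$-witness has $k$ elements in one piece.
\end{proof}

\begin{theorem}\label{tm:newreal}
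\mbox{}
\begin{enumerate}[\rm(a)]
\item A $0$-dense family is $h$-separated for every non-zero $h\in\ZZ^\omega$.
\item Let $M\subseteq M'$ be transitive models of ZFC such that $M$ contains the
system and a dense family $E$. Then $E$ is $h$-separated for every
$h\in\ZZ^\omega\cap(M'\setminus M)$.
\end{enumerate}
\end{theorem}

Given a uniform family, let $Z(B,k)$ be the set of those $h\in\ZZ^\omega$ for
which no $(m,B)$-fan, for any $m$, is an $(h,k)$-witness. Both parts of the
theorem follow from a bound on the rank of this set.

\begin{lemma}\label{lm:rank}
If the family is $r$-dense, then $Z(B,k)$ does not contain $r+1$ elements that
are linearly independent over the rationals.
\end{lemma}

\begin{proof}
Put $d=r+1$, and suppose that $h_1,\dots,h_d\in Z(B,k)$ are independent. Some
$d\times d$ minor of the matrix with rows $h_j$ is non-zero. So for all large
$m$ the linear map
\[
w\mapsto\langle h_1(w),\dots,h_d(w)\rangle\bmod\pi_m
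\]
from $\FF_{\pi_m}^m$ to $\FF_{\pi_m}^d$ is onto. Choose such an $m$ for which,
writing $\pi=\pi_m$, we have $\pi>2k^d$ and $\pi^{m-r}>2d\pi^{2k}$, and for
which there is an $(m,B)$-fan $I$ of size at least $\pi^{m-r}$ with distinct
vectors $w_\delta(m)$. By the {\em tail} of $\delta\in I$ we mean $w_\delta(m)$
without its first $k$ coordinates.

For each $j$ take a maximal set $I_j\subseteq I$ on which the values
$h_j(w_\delta(m))$ are distinct modulo $\pi$ and the tails are independent.
Since $h_j\in Z(B,k)$, we have $|I_j|<k$. By maximality, every $\delta\in I$ is
of one of the following two kinds.
\begin{itemize}
\item For some $j$ the tail of $\delta$ is in the span of the tails of $I_j$.
There are at most $d\pi^{2k}$ such $\delta$.
\item For every $j$ the residue of $h_j(w_\delta(m))$ already occurs on $I_j$.
There are at most $k^d\pi^{m-d}$ such $\delta$.
\end{itemize}
Thus $|I|\le d\pi^{2k}+k^d\pi^{m-r-1}<\pi^{m-r}$, a contradiction.
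\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:newreal}]
For $r=0$ the lemma says that $Z(B,k)\subseteq\{0\}$, which is (a).

For (b) work in $M'$, and suppose that $h\in Z(B,k)$. Whether an $(m,B)$-fan is
an $(h,k)$-witness depends only on $h\restriction m$. So $Z(B,k)$ is the set of
branches of a tree $\mathcal T\subseteq\ZZ^{<\omega}$ which belongs to $M$. By
Lemma \ref{lm:rank} this set is countable.

Now carry out the Cantor--Bendixson analysis of $\mathcal T$ in $M$, removing at
each step the nodes whose extensions form a chain. It ends with the empty tree,
because a non-empty perfect tree would have uncountably many branches in $M'$.
Consider the first step at which an initial segment of $h$ is removed. In the
tree present at that step, $h$ is the union of the extensions of this segment.
Hence $h\in M$.
\end{proof}

\section{Forcing that preserves fans}\label{sc:forcing}

Let $\CC$ be the poset of all finite partial functions $p$ on $S\times\omega$
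with $p(\delta,n)\in\omega\times H_n$, ordered by extension. It is c.c.c., and it
adds a system in the obvious way.

\begin{definition}
Given a system, a set $T\subseteq S$ and a function $t:T\times\omega\to\ZZ$, the
poset $\QQ(T,t)$ consists of the pairs $\langle g,a\rangle$ such that
$g\in\ZZ^{<\omega}$, $a$ is a finite partial function from $T$ to $\ZZ$, and
whenever $\gamma,\delta\in\dom(a)$ meet at $n$, we have $n\le|g|$ and
$v(\gamma,n)=v(\delta,n)$, where
\[
v(\gamma,n)=\big(a(\gamma)+t(\gamma,n)+g(w_\gamma(n))\big)\bmod\pi_n .
\]
The order is extension in both coordinates.
\end{definition}

\begin{lemma}\label{lm:solve}
$\QQ(T,t)$ adds $h$ and $a$ satisfying the congruences of {\rm(U)} for $T$ and
$t$.
\end{lemma}

\begin{proof}
In a condition $\langle g,a\rangle$ the sequence $g$ can be prolonged
arbitrarily, so we only need to add a given $\delta\in T\setminus\dom(a)$ to the
domain of $a$. There are only finitely many $n$ at which $\delta$ meets an
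element of $\dom(a)$. Prolong $g$ beyond them. For each such $n$, the elements
of $\dom(a)$ meeting $\delta$ at $n$ have a common value $v(\gamma,n)$. So the
requirement at $n$ is a single congruence for $a(\delta)$ modulo $\pi_n$, and
the Chinese Remainder Theorem applies.
\end{proof}

If $L$ is one of the properties ``$0$-dense'', ``dense'' and
``$h$-separated'', then $(*)_{\nu,L}$ stands for the statement
\begin{quote}
every stationary family on $\nu$ has a uniform subfamily with property $L$.
\end{quote}
In the third case we write $(*)_{\nu,h}$.

\begin{theorem}\label{tm:preserve}
Let $\langle\PP_\alpha,\dot\QQ_\xi:\alpha\le\chi,\ \xi<\chi\rangle$ be a finite
support iteration such that $\QQ_0=\CC$, and every later iterand is of the form
$\QQ(T,t)$ for the system added by $\QQ_0$. Given a generic filter, let
$M_\alpha$ be the extension at stage $\alpha$. Then for $1\le\beta\le\alpha\le\chi$
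and every regular uncountable $\nu<\lambda$:
\begin{enumerate}[\rm(a)]
\item $\PP_\alpha$ is c.c.c., and $(*)_{\nu,\mathrm{dense}}$ holds in $M_\alpha$;
\item if $h\in M_\beta$ and $(*)_{\nu,h}$ holds in $M_\beta$, then
$(*)_{\nu,h}$ holds in $M_\alpha$.
\end{enumerate}
\end{theorem}

Below, {\em thinning} means passing to a stationary subset of the index set. We
use the stationary form of the $\Delta$-system lemma: any finite sets indexed by
a stationary subset of $\nu$ can be thinned to a $\Delta$-system. If every point
lies in only countably many of the sets, then the root is empty. The canonical
name of the generic filter is $\dot\GG$.

\begin{lemma}\label{lm:names}
Let $p$ be a condition in a c.c.c.\ poset forcing that $\dot{\mathcal F}$ is a
stationary family on $\nu$. Then the ground model contains a stationary family
$\langle\bar\gamma^\delta:\delta\in E\rangle$ and conditions $p_\delta\le p$,
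$\delta\in E$, such that $p_\delta$ forces that $\bar\gamma^\delta$ is the term
of $\dot{\mathcal F}$ with index $\delta$.
\end{lemma}

\begin{proof}
The set of $\delta$ for which we can choose such $p_\delta$ and
$\bar\gamma^\delta$ is stationary, since $p$ forces that it contains the index
set of $\dot{\mathcal F}$. If two of the tuples have a common entry, then the
corresponding conditions are incompatible. So each ordinal occurs in only
countably many tuples, and after thinning they have disjoint ranges and a common
length.
\end{proof}

\begin{lemma}\label{lm:first}
$\CC$ forces $(*)_{\nu,\text{\rm$0$-dense}}$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot{\mathcal F}$ is a stationary family, and take $E$,
$\bar\gamma^\delta$ and $p_\delta$ from Lemma \ref{lm:names}. Extending the
conditions and thinning, we may assume that for some $\ell$:
\begin{enumerate}[(1)]
\item $\dom(p_\delta)\subseteq S\times\ell$, and for $i<c$, $n<\ell$ the value
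$p_\delta(\gamma_i^\delta,n)$ is defined and independent of $\delta$;
\item the sets $\dom(p_\delta)$ form a $\Delta$-system, and all the $p_\delta$
have the same restriction $p^*$ to its root;
\item the sets $\{\langle n,\eta_{\gamma_i^\delta}(n)\rangle:i<c,\ n<\ell\}$
form a $\Delta$-system, and for each $i<c$, $n<\ell$ the pair
$\langle n,\eta_{\gamma_i^\delta}(n)\rangle$ either is independent of $\delta$
or is never in the root.
\end{enumerate}
Then $p^*\le p$. We show that $p^*$ forces
$E'=\{\delta\in E:p_\delta\in\dot\GG\}$ to be $\ell$-uniform and $0$-dense.
Uniformity follows from (1) and (3) as soon as $E'$ is infinite, and the fixed
pairs are those of the first kind in (3). So it suffices, given $q\le p^*$,
$B\in[S]^{<\omega}$ and $m\ge\ell$, to extend $q$ to a condition forcing that
$E'$ contains an $(m,B)$-fan whose vectors enumerate $H_m$.

By Fodor's lemma, $\eta_\delta(m)$ is constant on a stationary subset of $E$.
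All but finitely many $\delta$ in this subset satisfy the following:
\begin{itemize}
\item $\dom(p_\delta\setminus p^*)$ is disjoint from $\dom(q)$;
\item no entry of $\bar\gamma^\delta$ is in $B$ or is mentioned by $q$;
\item if $n<\ell$ and $\langle i,n\rangle$ is not fixed, then
$\eta_{\gamma_i^\delta}(n)\ne\eta_\gamma(n)$ for all $\gamma\in B$.
\end{itemize}
Let $I$ consist of $\pi_m^m$ such ordinals, and let $\Gamma$ be the set of the
entries of their tuples. The condition $q\cup\bigcup_{\delta\in I}p_\delta$ is
undefined on $\Gamma\times(\omega\setminus\ell)$. Choose $n^*>m$ so that the map
$\gamma\mapsto\eta_\gamma(n)$ is one-to-one on $B\cup\Gamma$ for each $n\ge n^*$.

First extend the condition to decide $j_\gamma(n)$ for $\gamma\in B$ and
$n<n^*$. Next, for $\ell\le n<n^*$, assign to the ordinals $\gamma\in\Gamma$
values $j_\gamma(n)$ which differ from each other and from the values on $B$,
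except that the ordinals $\delta\in I$ receive one common value $j_\delta(m)$.
In doing so let $w_\delta(m)$, $\delta\in I$, enumerate $H_m$. The resulting
condition forces that $I\subseteq E'$, and it forces (F1), (F2), and (F3) for
$n\ge\ell$. For $n<\ell$, (F3) follows from (3) and the choice of $I$.
\end{proof}

The next lemma is the place where it matters that $\QQ(T,t)$ chooses the
homomorphism on $H$ generically.

\begin{lemma}\label{lm:step}
Work in a model containing a system. Let $L$ be either ``dense'' or
``$h$-separated'' for some $h$ in that model, and assume $(*)_{\nu,L}$. Let
$\langle\bar\gamma^\delta:\delta\in E\rangle$ be a stationary family, and let
$q_\delta\in\QQ(T,t)$ for $\delta\in E$. Then some condition forces that
$\{\delta\in E:q_\delta\in\dot\GG\}$ has a uniform subfamily with property $L$.
\end{lemma}

\begin{proof}
After thinning, $q_\delta=\langle g,a_\delta\rangle$ with a common $g$, the sets
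$\dom(a_\delta)$ form a $\Delta$-system with a root $R$ on which all the
$a_\delta$ agree, and no tuple has an entry in $R$. Append to
$\bar\gamma^\delta$ those elements of $\dom(a_\delta)\setminus R$ that it does
not yet contain. Each ordinal occurs in at most two of the new tuples. So after
further thinning they form a family, and there is a set $J$ such that
\[
\dom(a_\delta)=R\cup\{\gamma_i^\delta:i\in J\}
\]
and $a_\delta(\gamma_i^\delta)$ is independent of $\delta$ for $i\in J$. It is
enough to prove the lemma for these longer tuples.

By $(*)_{\nu,L}$ there is an $\ell$-uniform subfamily with property $L$. By
Lemma \ref{lm:partition} it has a subfamily $E'$, with property $L$ and with the
same $\ell$, on which the residues
\[
t(\gamma_i^\delta,n)\bmod\pi_n\qquad(i\in J,\ n<\ell)
\]
are independent of $\delta$. Pick $\delta^*\in E'$ and $g^*\supseteq g$ with
$|g^*|\ge\ell$, and put $q^*=\langle g^*,a_{\delta^*}\rangle$. We show that $q^*$
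forces $E^*=\{\delta\in E':q_\delta\in\dot\GG\}$ to have property $L$.

Let $q=\langle g_q,a_q\rangle\le q^*$, let $B\supseteq\dom(a_q)$ be finite, and
let $I\subseteq E'$ be an $(m,B)$-fan. For $g'\supseteq g_q$ with $|g'|\ge m$
consider
\[
q'=\Big\langle g',\ a_q\cup\bigcup_{\delta\in I}a_\delta\Big\rangle .
\]
The second coordinate is a function by (F1). Computing $v$ from $q'$, we claim:
\begin{equation}\label{eq:amalg}
\text{if $0\notin J$, or if $v(\delta,m)$ is the same for all $\delta\in I$,
then $q'$ is a condition.}
\end{equation}
Indeed, let $\gamma$ and $\gamma'$ from the domain of the second coordinate meet
at $n$. If both are in $\dom(a_q)$, or both are in the same $\dom(a_\delta)$,
then the requirement holds. Otherwise (F3) applies, and there are two cases.

\smallskip\noindent{\bf Case 1.} $n\ge\ell$.

Then $n=m$ and $\gamma,\gamma'\in I$. In particular $0\in J$, and the
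requirement is the hypothesis of \eqref{eq:amalg}.

\smallskip\noindent{\bf Case 2.} $n<\ell$.

Each of $\gamma,\gamma'$ that is not in $\dom(a_q)$ has the form
$\gamma_i^\delta$, where $\delta\in I$, $i\in J$ and $\langle i,n\rangle$ is
fixed. Replace it by $\gamma_i^{\delta^*}\in\dom(a_q)$. This changes neither $s$
nor $v$ at $n$, because the values of $a$, of $w$ and of $t$ modulo $\pi_n$ are
the same for $\delta$ and $\delta^*$. After the replacement the two ordinals are
either equal or two elements of $\dom(a_q)$ meeting at $n$. So
$v(\gamma,n)=v(\gamma',n)$, and \eqref{eq:amalg} is proved.

\smallskip
When $q'$ is a condition, it extends $q$ and forces $I\subseteq E^*$. We finish
with a density argument, in which we may always enlarge $B$ to contain
$\dom(a_q)$.

Suppose that $E'$ is $r$-dense. For arbitrarily large $m$ there is an
$(m,B)$-fan of size at least $\pi_m^{m-r}$ with distinct vectors. Choose $g'$
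arbitrarily. If $0\in J$, keep only the elements $\delta$ having the most
frequent value of $v(\delta,m)$. At least $\pi_m^{m-r-1}$ elements remain, and
\eqref{eq:amalg} applies. So $q^*$ forces that $E^*$ is $(r+1)$-dense.

Suppose that $E'$ is $h$-separated. Given $k\ge\max(1,|g_q|)$, take an
$(m,B)$-fan $I$ which is an $(h,k)$-witness. The vectors $w_\delta(m)$ are
independent on the coordinates in $[k,m)$, where $g_q$ is undefined. So if
$0\in J$, then we can choose $g'$ on these coordinates to make $v(\delta,m)=0$
for all $\delta\in I$. Thus \eqref{eq:amalg} applies to the whole of $I$, and
$q^*$ forces that $E^*$ is $h$-separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:preserve}]
We prove (a) and (b) for all $\nu$ simultaneously, by induction on $\alpha$. For
$\alpha=1$ use Lemma \ref{lm:first}.

\medskip\noindent{\bf Case 1.} $\alpha=\xi+1$, where $\xi\ge1$.

Work in $M_\xi$. Any $\aleph_1$ conditions of $\QQ_\xi$ can be indexed by
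$S\cap\omega_1$. By Lemma \ref{lm:step}, applied with $\nu=\omega_1$ and
$\bar\gamma^\delta=\langle\delta\rangle$, some condition forces infinitely many
of them into the generic filter. So $\QQ_\xi$ is c.c.c.

Now suppose that $(*)_{\nu,L}$ holds in $M_\xi$ and that $q$ forces
$\dot{\mathcal F}$ to be a stationary family. Apply Lemma \ref{lm:names} below
$q$, and then Lemma \ref{lm:step}. The resulting condition is compatible with
$q$, and a common extension forces that $\dot{\mathcal F}$ has a uniform
subfamily with property $L$. So $(*)_{\nu,L}$ holds in $M_\alpha$.

\medskip\noindent{\bf Case 2.} $\alpha$ is a limit ordinal.

Being a finite support iteration of c.c.c.\ posets, $\PP_\alpha$ is c.c.c. For
(a) put $\beta=1$ and let $L$ be ``dense''. For (b) we may assume
$\beta<\alpha$; fix a $\PP_\beta$-name for $h$, let $L$ be ``$h$-separated'',
and work below a condition of $\PP_\beta$ forcing $(*)_{\nu,h}$.

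Let $p\in\PP_\alpha$ force that $\dot{\mathcal F}$ is a stationary family, and
take $E$, $\bar\gamma^\delta$ and $p_\delta$ from Lemma \ref{lm:names}. After
thinning, the supports of the $p_\delta$ form a $\Delta$-system. Choose
$\zeta\in[\beta,\alpha)$ above its root. Then $p\in\PP_\zeta$.

Some condition of $\PP_\zeta$ forces that
\[
E_1=\{\delta\in E:p_\delta\restriction\zeta\in\dot\GG\}
\]
is stationary. Otherwise, by the c.c.c., there would be a ground model club $C$
forced to miss $E_1$, and $p_\delta\restriction\zeta$ would contradict this for
any $\delta\in E\cap C$. Let $\GG_\zeta$ be a generic filter containing such a
condition. Then $p\in\GG_\zeta$, and by the induction hypothesis $E_1$ has a
uniform subfamily $E_2\in V[\GG_\zeta]$ with property $L$.

Let $q$ be a condition of the quotient $\PP_\alpha/\GG_\zeta$. For only finitely
many $\delta\in E_2$ does the support of $p_\delta$ intersect the support of $q$
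outside $\zeta$. If $B$ contains these $\delta$, then by (F1) each $(m,B)$-fan
$I\subseteq E_2$ avoids them. Then $q$ and the $p_\delta$, $\delta\in I$, have
their restrictions to $\zeta$ in $\GG_\zeta$, and their supports are pairwise
disjoint outside $\zeta$. So they have a common extension in the quotient. By
density, the quotient forces that $\{\delta\in E_2:p_\delta\in\dot\GG\}$ has
property $L$, and this is a subfamily of $\dot{\mathcal F}$. Hence some
extension of $p$ forces the required conclusion.
\end{proof}

\section{The model}\label{sc:model}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $\chi=2^\lambda$, so that $\chi^\lambda=\chi$ and $\cf(\chi)>\lambda$. We
force with an iteration of length $\chi$ as in Theorem \ref{tm:preserve}, where
for $1\le\xi<\chi$
\[
\dot\QQ_\xi=\QQ(T_\xi,\dot t_\xi),\qquad T_\xi\in[S]^{<\lambda}\cap V .
\]
The iteration is c.c.c., so it preserves cardinals and cofinalities. Each
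$\PP_\xi$ has a dense subset of size at most $\chi$, and so there are at most
$\chi$ nice names for functions $T\times\omega\to\ZZ$ with
$T\in[S]^{<\lambda}\cap V$. Since $\cf(\chi)>\lambda$, every such function in
$M_\chi$ belongs to an earlier model. By the usual bookkeeping we can therefore
arrange that every such pair $\langle T,t\rangle\in M_\chi$ is
$\langle T_\xi,t_\xi\rangle$ for some $\xi$.

By Theorem \ref{tm:group} it suffices to check that the system added by $\QQ_0$
satisfies (U) and (K) in $M_\chi$.

By the c.c.c., every set $T\in[S]^{<\lambda}$ in $M_\chi$ is contained in a
ground model subset of $S$ of size less than $\lambda$. So (U) follows from
Lemma \ref{lm:solve}.

For (K), let $h\in\ZZ^\omega\cap M_\chi$ be non-zero, and let $\alpha\ge1$ be
minimal with $h\in M_\alpha$. We find a regular uncountable $\nu<\lambda$ such
that
\begin{equation}\label{eq:birth}
(*)_{\nu,h}\text{ holds in }M_\alpha .
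\end{equation}

\smallskip\noindent{\bf Case 1.} $\alpha=1$.

Any $\nu$ works, by Lemma \ref{lm:first} and Theorem \ref{tm:newreal}(a).

\smallskip\noindent{\bf Case 2.} $\alpha=\xi+1$, where $\xi\ge1$.

Since $\lambda$ is a limit cardinal, we can choose $\nu$ with
$|T_\xi|<\nu<\lambda$. Then $|\QQ_\xi|<\nu$. Given a name for a stationary
family in $M_\alpha$, a single condition of the $\QQ_\xi$-generic filter decides
stationarily many of its terms. So the family has a stationary subfamily
belonging to $M_\xi$. By Theorem \ref{tm:preserve}(a) it has a dense subfamily
in $M_\xi$. As $h\notin M_\xi$, this subfamily is $h$-separated by Theorem
\ref{tm:newreal}(b).

\smallskip\noindent{\bf Case 3.} $\alpha$ is a limit ordinal.

Then $\cf(\alpha)=\omega$, because no real appears for the first time at a limit
stage of uncountable cofinality. Let $\nu$ be arbitrary. Each term of a
stationary family in $M_\alpha$ is decided by a condition of the generic filter
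lying in some $\PP_\beta$, $\beta<\alpha$. So the family is a countable union of
subfamilies from earlier models, and one of these is stationary. We conclude as
in Case 2.

\smallskip
Thus \eqref{eq:birth} holds. By Theorem \ref{tm:preserve}(b), $(*)_{\nu,h}$ holds
in $M_\chi$ as well. Now let $a:S\to\ZZ$ be in $M_\chi$, and let
$E\subseteq S\cap\nu$ be a stationary set on which $a$ is constant. The family
$\langle\langle\delta\rangle:\delta\in E\rangle$ has an $h$-separated subfamily,
so it contains an $(m,\emptyset)$-fan $\{\gamma,\delta\}$ which is an
$(h,2)$-witness. Then $a(\gamma)=a(\delta)$, the ordinals $\gamma$ and $\delta$
meet at $m$, and
\[
h(w_\gamma(m))\not\equiv h(w_\delta(m))\pmod{\pi_m}.
\]
This verifies (K).
\end{proof}

\begin{thebibliography}{9}

\bibitem{DS} K. J. Devlin and S. Shelah,
{\em A weak version of $\diamondsuit$ which follows from
$2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. {\bf 29} (1978), 239--247.

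\bibitem{EM} P. C. Eklof and A. H. Mekler,
{\em Almost Free Modules: Set-theoretic Methods}, revised edition,
North-Holland, Amsterdam, 2002.

\bibitem{EMS} P. C. Eklof, A. H. Mekler and S. Shelah,
{\em Uniformization and the diversity of Whitehead groups},
Israel J. Math. {\bf 80} (1992), 301--321.

\bibitem{ES} P. C. Eklof and S. Shelah,
{\em A non-reflexive Whitehead group},
J. Pure Appl. Algebra {\bf 156} (2001), 199--214.

\bibitem{Ku} K. Kunen,
{\em Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{SS} J. \v Saroch and J. \v S\v tov\'\i\v cek,
{\em Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein
modules}, Selecta Math. (N.S.) {\bf 26} (2020).

\bibitem{Sh1} S. Shelah,
{\em Infinite abelian groups, Whitehead problem and some constructions},
Israel J. Math. {\bf 18} (1974), 243--256.

\bibitem{Sh2} S. Shelah,
{\em A compactness theorem for singular cardinals, free algebras, Whitehead
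problem and transversals}, Israel J. Math. {\bf 21} (1975), 319--349.

\bibitem{Sh3} S. Shelah,
{\em The consistency of $\Ext(G,\mathbf Z)=\mathbf Q$},
Israel J. Math. {\bf 39} (1981), 74--82.

\end{thebibliography}

\end{document}
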